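\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{mainlemma}[lemma]{Main Lemma}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\kg}{\mathrm g}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\FCR}{\mathrm{FCR}}
\newcommand{\rows}{\mathsf{rows}}
\newcommand{\cols}{\mathsf{cols}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
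\newcommand{\term}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Kronecker coefficients from polytopes\\ of optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vallejo and S\'anchez Salazar wrote every Kronecker coefficient as a signed count
of integer points in faces of column-row polytopes. If the shortest partition has
$r$ parts, their bound on the dimension of these faces exceeds the degree bound $d$
of Baldoni and Vergne by $\binom r2-1$. We remove this excess for every $r$, by an
explicit formula with polytopes of dimension at most $d$. This dimension is best
possible. We also show that it can be attained with faces of column-row polytopes,
in which case signs are unavoidable, and that it can be attained with a difference
of only two polytopes.
\end{abstract}

\tableofcontents

\section{Introduction}

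Let $\la$, $\mu$, $\nu$ be partitions of $n$. The \term{Kronecker coefficient}
$\kg(\la,\mu,\nu)$ is the number of times the irreducible character $\chi^\nu$ of
$S_n$ occurs in $\chi^\la\otimes\chi^\mu$. For partitions with few parts it can be
computed by adding and subtracting numbers $\#P$ of integer points in polytopes $P$.
The cost of doing this with Barvinok's algorithm~\cite{ba} is governed by the
dimension of the polytopes. Our purpose is to bring that dimension down to its least
possible value.

Let $p$, $q$, $r$ be the lengths of $\la$, $\mu$, $\nu$. The coefficient is
symmetric in the three partitions, is trivial when a length is $1$, and vanishes when
one length exceeds the product of the other two. So only the range
\begin{equation}\label{eq:range}
2\le r\le p\le q\le pr
\end{equation}
matters. V.~Baldoni and M.~Vergne~\cite{bv} showed that the quasi-polynomial
$t\mapsto\kg(t\la,t\mu,t\nu)$ has degree at most
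\begin{equation}\label{eq:d}
\textstyle d=pqr-\binom p2-\binom q2-\binom r2-(p+q+r)+2 .
\end{equation}
E.~Vallejo and P.~D.~S\'anchez Salazar~\cite{vs} introduced the column-row polytopes
$\CR(\la,\mu;\tau)$, of dimension at most $d+\binom r2$, and wrote $\kg(\la,\mu,\nu)$
as a signed sum of at most $r!$ numbers $\#\CR(\la,\mu;\tau)$. By passing to faces they
lowered the dimension to $d+\binom r2-1$ \cite[Thm.~9.7]{vs}. They proposed $d$ as
the goal. Their theorem reaches it for $r=2$, and they expected a similar result for
$r=3$.

Our first main result, Theorems~\ref{thm:formula} and~\ref{thm:dim}, reaches this goal
in the whole range~\eqref{eq:range}. It states that
\begin{equation}\label{eq:intro}
\kg(\la,\mu,\nu)=\sum_{\ell=1}^p\ \sum_{w\in S_r}(-1)^{\ell-1}\sgn(w)\,
\#\FCR_w(\la^{[\ell]},\mu;\nu^w),
\qquad \dim\FCR_w\le d .
\end{equation}
Here $\la^{[\ell]}$ and $\nu^w$ are explicit integer vectors, and $\FCR_w$ is a
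\emph{flagged column-row polytope}. It is defined by its marginals, the vanishing of
some entries, and fewer than $3pqr$ inequalities with coefficients $0,\pm1$. No formula
with boundedly many polytopes of diameter $O(n)$ can do with a smaller dimension
(Proposition~\ref{prop:optimal}).

Our second main result, Theorem~\ref{thm:faces}, says that dimension $d$ is also reached
with faces of the original column-row polytopes, if their marginals may be shifted by
vectors that depend only on $p,q,r$. For $r\ge3$ this is an existence theorem: we have
no closed list of the faces, and we do not know whether the shifts of $\la$ and $\mu$
can be avoided. One might hope for such a formula without signs.
Theorem~\ref{thm:signs} shows that there is none, for any $p,q,r$.

Our third main result, Theorem~\ref{thm:two}, lowers the number of polytopes to two:
\[
\kg(\la,\mu,\nu)=\#P^+(\la,\mu,\nu)-\#P^-(\la,\mu,\nu),\qquad \dim P^\pm\le d .
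\]
The polytopes $P^\pm$ are convex, their constraint matrices depend only on $p,q,r$,
and their right-hand sides are affine in the parts. They need many inequalities, so
for computation~\eqref{eq:intro} is the better formula.

Several other polyhedral formulas are known. M.~Christandl, B.~Doran and
M.~Walter~\cite{cdw} use $3$-way transportation polytopes. J.~Fei~\cite{fei} uses at
most $r!$ polytopes coming from a cluster algebra, one for each term of the
Jacobi-Trudi determinant. The formula of M.~Mishna, M.~Rosas, S.~Sundaram and
S.~Trandafir~\cite{mrs,mt} has $(pr)!$ terms, given by vector partition functions of
degree $d+\binom{pr-q}{2}$; it thus has optimal dimension when $q\ge pr-1$. J.~Fei and
C.~Xue~\cite{fx} obtain a polyhedral rule without signs when two of the partitions have
two rows. The recent papers~\cite{gkx,almost,forests} pursue a different aim, namely
combinatorial interpretations. We give no positive rule here.

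The idea behind~\eqref{eq:intro} is that the columns of a Jacobi-Trudi determinant can be
given smaller and smaller sets of variables without changing its value, as in the
theory of flagged Schur functions~\cite{wa}. This deletes $\binom r2$ entries from the
arrays to be counted, but it destroys the symmetry on which the column and row
inequalities rest. We recover enough symmetry by splitting off one part of $\la$, in the
spirit of the passage to reduced Kronecker coefficients in~\cite{bor11}, and then
reading the rows of the array in a new order. For the theorem on faces we use leading
monomials, following the work of L.~Heuberger and E.~Kalashnikov~\cite{hk,ka} on
semi-invariants of Kronecker quivers.

Section~\ref{sec:kron} fixes notation. Section~\ref{sec:ballot} states the Main Lemma,
whose proof is postponed to Section~\ref{sec:proofs}. We prove the
formula in~\eqref{eq:intro} in Section~\ref{sec:flagged} and the dimension bound in
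Section~\ref{sec:dim}. Sections~\ref{sec:cones} and~\ref{sec:faces} deal with faces of
column-row polytopes, and Section~\ref{sec:two} with the reduction to two polytopes.

\section{Kronecker coefficients}\label{sec:kron}

From now on $p,q,r$ are fixed and satisfy~\eqref{eq:range}, $d$ is given
by~\eqref{eq:d}, and constants may depend on $p,q,r$. We write $[m]=\{1,\dots,m\}$ and
$\|\cdot\|$ for the maximum norm. Partitions are padded with zeros. Let $\cT$ be the set
of triples $b=(\la,\mu,\nu)$ of partitions of a common size $n$ with at most $p$, $q$,
$r$ parts, respectively.

We use two elementary facts. A polytope of dimension $m$ and diameter $D$ has at most
$(D+1)^m$ integer points, since it projects injectively onto some $m$ coordinates. In
the other direction, a rational polytope $P$ with $\#tP=O(t^m)$ has dimension at
most~$m$.

For variables $x=(x_1,\dots,x_m)$ put $\delta=(m-1,\dots,1,0)$ and
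\[
\Delta(x)=\prod_{i<j}(1-x_j/x_i),\qquad V(x)=x^\delta\Delta(x)=\det\bigl(x_i^{m-j}\bigr).
\]
If $f$ is a symmetric power series, the coefficient of the Schur function
$s_\alpha(x)$ in $f$ is $[x^\alpha]\,\Delta(x)f$. Now let $x$, $y$, $z$ have $p$, $q$,
$r$ variables. By~\cite[Ex.~7.78]{st},
\begin{equation}\label{eq:omega}
\Omega:=\prod_{i,j,k}(1-x_iy_jz_k)^{-1}
=\sum_{(\la,\mu,\nu)\in\cT}\kg(\la,\mu,\nu)\,s_\la(x)s_\mu(y)s_\nu(z).
\end{equation}
Therefore
\begin{equation}\label{eq:extract}
\kg(\la,\mu,\nu)=[x^\la y^\mu z^\nu]\ \Delta(x)\Delta(y)\Delta(z)\,\Omega .
\end{equation}
The next identities let the Vandermonde determinants cancel factors of $\Omega$.

\begin{lemma}\label{lem:vdm}
For arbitrary $u,u_1,\dots,u_{r-1}$,
\begin{align}
V(z)&=\sum_{w\in S_r}\sgn(w)\prod_{k=1}^r\Bigl(z_k^{\,r-w(k)}\prod_{j<w(k)}(1-u_jz_k)\Bigr),
\label{eq:vdmz}\\
V(x)&=\sum_{\ell=1}^p(-1)^{\ell-1}x_\ell^{\,p-1}\,
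V(x_1,\dots,\widehat{x_\ell},\dots,x_p)\prod_{i\ne\ell}(1-ux_i).\label{eq:vdmx}
\end{align}
\end{lemma}

\begin{proof}
The polynomials $t^{r-m}\prod_{j<m}(1-u_jt)$, $m\in[r]$, differ from the powers
$t^{r-m}$ by a unitriangular change of basis. So they may replace these powers in the
columns of $V(z)$, which gives~\eqref{eq:vdmz}. For~\eqref{eq:vdmx} use the polynomials
$t^{p-1}$ and $t^{p-m}(1-ut)$, $2\le m\le p$, and expand along the first column.
\end{proof}

\section{Ballot sequences}\label{sec:ballot}

\begin{defi}
Let $\beta$ be a partition with at most $m$ parts. A sequence $v_1,\dots,v_N$ of
nonnegative vectors in $\R^m$ is \term{$\beta$-ballot} if
\begin{equation}\label{eq:ballot}
\beta_j+\sum_{h'<h}v_{h',j}\ \ge\ \beta_{j+1}+\sum_{h'\le h}v_{h',j+1}
\qquad\text{for all } h\in[N],\ j\in[m-1].
\end{equation}
When $\beta=0$ we call it \term{ballot}.
\end{defi}

The vectors $\beta+v_1+\dots+v_h$ are then weakly decreasing, so inserting or deleting
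zero vectors does not affect the condition. A concatenation of two sequences of integer
vectors is $\beta$-ballot if and only if the first is $\beta$-ballot and the second is
$\beta'$-ballot, where $\beta'$ is $\beta$ plus the sum of the first. By induction on
$h$, a ballot sequence satisfies
\begin{equation}\label{eq:zeros}
v_{h,j}=0\qquad\text{for } j>h .
\end{equation}

For a matrix $M$, let $\rows(M)$ be the sequence of its rows from bottom to top, and
$\cols(M)$ the sequence of its columns from right to left. Let $\mathsf r(M)$,
$\mathsf c(M)$ and $|M|$ be its row-sum vector, its column-sum vector and its total sum.

An \term{array} $A=(a_{ijk})$ always has size $p\times q\times r$. Its \term{levels} are
the matrices $A^{(k)}=(a_{ijk})_{i,j}$, and its \term{marginals} are its three vectors of
plane sums. The \term{column-row cone} $\CR(p,q;r)$ of~\cite{vs} consists of the
nonnegative real arrays for which both sequences
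\[
\rows(A^{(1)}),\dots,\rows(A^{(r)})\qquad\text{and}\qquad
\cols(A^{(1)}),\dots,\cols(A^{(r)})
\]
are ballot. For $b=(\la,\mu,\tau)\in\Z^{p+q+r}$, the arrays in this cone with marginals
$b$ form the \term{column-row polytope} $\CR(b)=\CR(\la,\mu;\tau)$. It is empty unless
$\la$ and $\mu$ are partitions. Each face $F$ of the cone gives a face
$F(b)=F\cap\CR(b)$ of the polytope.

Given partitions $\alpha$ and $\beta$, call a nonnegative integer matrix $M$
\term{$(\alpha,\beta)$-admissible} if $\cols(M)$ is $\alpha$-ballot and $\rows(M)$ is
$\beta$-ballot. The following lemma is a form of Zelevinsky's extension~\cite{ze} of the
Littlewood-Richardson rule.

\begin{lemma}\label{lem:step}
Let $x$ and $y$ have $m$ and $m'$ variables, and let $\alpha$ and $\beta$ be partitions
with at most $m$ and $m'$ parts. Then
\[
s_\alpha(x)s_\beta(y)\prod_{i,j}(1-ux_iy_j)^{-1}
=\sum_M u^{|M|}\,s_{\alpha+\mathsf r(M)}(x)\,s_{\beta+\mathsf c(M)}(y),
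\]
where $M$ runs over the $(\alpha,\beta)$-admissible matrices of size $m\times m'$.
\end{lemma}

Applying it once for each level recovers \cite[Thm.~5.4]{vs}: for partitions $\la,\mu$,
\begin{equation}\label{eq:crcount}
\#\CR(\la,\mu;\tau)=[x^\la y^\mu z^\tau]\ \Delta(x)\Delta(y)\,\Omega .
\end{equation}
We need a version for series that are only partly symmetric. For $x=(x_1,\dots,x_m)$ and
$y=(y_1,\dots,y_q)$ write
$\langle f\rangle_{\alpha,\beta}=[x^\alpha y^\beta]\,\Delta(x)\Delta(y)f$.

\begin{mainlemma}\label{lem:main}
Let $c\in[q]$. Let $f$ be a power series in $x$, $y$ and some further variables, symmetric
in $x$ and in $y_c,\dots,y_q$, and let $u$ be a monomial in the further variables. Let
$\la,\mu$ be partitions with at most $m$ and $q$ parts.

(1) One has
\[
\Bigl\langle f\prod_{i}\prod_{j\ge c}(1-ux_iy_j)^{-1}\Bigr\rangle_{\la,\mu}
=\sum_M u^{|M|}\langle f\rangle_{\alpha,\beta},
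\]
summed over the $m\times q$ matrices $M$ whose first $c-1$ columns vanish, such that
$\alpha=\la-\mathsf r(M)$ and $\beta=\mu-\mathsf c(M)$ are partitions and $M$ is
$(\alpha,\beta)$-admissible.

(2) One has
\[
\Bigl\langle f\prod_{j\ge c}(1-uy_j)^{-1}\Bigr\rangle_{\la,\mu}
=\sum_v u^{|v|}\langle f\rangle_{\la,\beta},
\]
summed over the nonnegative $v\in\Z^q$ whose first $c-1$ entries vanish, such that
$\beta=\mu-v$ is a partition and the one-term sequence $v$ is $\beta$-ballot.
\end{mainlemma}

\section{Flagged column-row polytopes}\label{sec:flagged}

Fix $w\in S_r$. Given an array $A$, let $B^{(k)}$ be the level $A^{(k)}$ without its first
row, and let $\rho_m$ be the first row of the level with index $w^{-1}(m)$.

\begin{defi}
For $(\alpha,\mu,\tau)\in\Z^{p+q+r}$, the \term{flagged column-row polytope}
$\FCR_w(\alpha,\mu;\tau)$ is the set of nonnegative real arrays with marginals
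$\alpha,\mu,\tau$ that satisfy the following conditions.
\begin{itemize}
\item[(F1)] The first $m-1$ entries of $\rho_m$ vanish for each $m\in[r]$, and so does the
first column of $B^{(r)}$.
\item[(F2)] The sequence
$\rows(B^{(1)}),\dots,\rows(B^{(r-1)}),\ \rho_1,\ \rows(B^{(r)}),\ \rho_2,\dots,\rho_r$
is ballot.
\item[(F3)] The sequence $\cols(B^{(1)}),\dots,\cols(B^{(r)})$ is ballot.
\end{itemize}
\end{defi}

For $\ell\in[p]$ and $w\in S_r$ put
\begin{align*}
\la^{[\ell]}&=(\la_\ell-\ell+1,\ \la_1+1,\dots,\la_{\ell-1}+1,\ \la_{\ell+1},\dots,\la_p),\\
\nu^w&=\bigl(\nu_k-k+w(k)\bigr)_{k\in[r]} .
\end{align*}
The last $p-1$ entries of $\la^{[\ell]}$ form a partition.

\begin{theorem}\label{thm:formula}
For every $(\la,\mu,\nu)\in\cT$,
\[
\kg(\la,\mu,\nu)=\sum_{\ell=1}^p\ \sum_{w\in S_r}(-1)^{\ell-1}\sgn(w)\,
\#\FCR_w(\la^{[\ell]},\mu;\nu^w).
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:extract}, $\kg(\la,\mu,\nu)$ is the coefficient of
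$x^{\la+\delta}y^\mu z^{\nu+\delta}$ in $V(x)\Delta(y)V(z)\Omega$.
Substitute~\eqref{eq:vdmx} with $u=y_1z_r$. In the $\ell$-th summand rename the variables
$x_\ell,x_1,\dots,\widehat{x_\ell},\dots,x_p$ as $x_1,\dots,x_p$. This fixes $\Omega$ and
turns the exponent $\la+\delta$ into $\la^{[\ell]}+\delta$. With $x'=(x_2,\dots,x_p)$ we
have $x_1^{p-1}V(x')=x^\delta\Delta(x')$, so
\[
\kg(\la,\mu,\nu)=\sum_\ell(-1)^{\ell-1}[x^{\la^{[\ell]}}y^\mu z^{\nu+\delta}]\
\Delta(x')\Delta(y)V(z)\,\Omega\prod_{i\ge2}(1-x_iy_1z_r).
\]
Next substitute~\eqref{eq:vdmz} with $u_j=x_1y_j$. The binomials that appear cancel
distinct factors of $\Omega$, namely those indexed by the entries in (F1). Hence
\begin{equation}\label{eq:middle}
\kg(\la,\mu,\nu)=\sum_{\ell,w}(-1)^{\ell-1}\sgn(w)\,
[x^{\la^{[\ell]}}y^\mu z^{\nu^w}]\ \Delta(x')\Delta(y)\,\Omega_w ,
\end{equation}
where $\Omega_w=\Phi_1\cdots\Phi_{r-1}\,\Psi_1\,\Phi_r\,\Psi_2\cdots\Psi_r$ and
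\[
\Phi_k=\prod_{i\ge2}\prod_{j\ge c_k}(1-x_iy_jz_k)^{-1},\qquad
\Psi_m=\prod_{j\ge m}(1-x_1y_jz_{w^{-1}(m)})^{-1},
\]
with $c_1=\dots=c_{r-1}=1$ and $c_r=2$.

Call $c_k$ the flag of $\Phi_k$, and $m$ the flag of $\Psi_m$. In the order in which we
wrote the factors of $\Omega_w$, the flags increase weakly. So the product of all factors
to the left of a factor with flag $c$ is symmetric in $x'$ and in $y_c,\dots,y_q$. We may
therefore remove the factors one at a time, from right to left, by the Main
Lemma~\ref{lem:main} applied to $x'$ and $y$, with $x_1$ and $z$ as the further
variables. Removing $\Phi_k$ produces a matrix $B^{(k)}$ with weight $z_k^{|B^{(k)}|}$.
Removing $\Psi_m$ produces a vector $\rho_m$ with weight
$(x_1z_{w^{-1}(m)})^{|\rho_m|}$. These satisfy (F1).

At the end there remains $\langle1\rangle_{\alpha,\beta}$ for two partitions $\alpha,\beta$.
This is $1$ if both are zero, and $0$ otherwise. In the surviving terms the ballot
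conditions of the individual steps concatenate to (F2) and (F3). The weights record the
first entry of the first marginal and the whole third marginal. So the coefficient
in~\eqref{eq:middle} is $\#\FCR_w(\la^{[\ell]},\mu;\nu^w)$.
\end{proof}

\begin{example}
Let $p=q=r=2$ and $\la=\mu=\nu=(2,2)$. Then $\la^{[1]}=(2,2)$, $\la^{[2]}=(1,3)$, and
$\nu^w$ is $(2,2)$ or $(3,1)$. The polytopes for $(\ell,w)=(1,12),(1,21),(2,12),(2,21)$ are
segments or points, with $3,1,2,1$ integer points. Thus $\kg(\la,\mu,\nu)=3-1-2+1=1$.
\end{example}

\section{Dimension of the flagged polytope}\label{sec:dim}

Let $L_w$ be the vector space of real arrays such that
\begin{itemize}
\item[(a)] condition (F1) holds;
\item[(b)] the $h$-th vector of the sequence in (F2) vanishes in all positions $j>h$;
\item[(c)] $B^{(1)}$ is constant along each antidiagonal.
\end{itemize}
Call an entry \term{free} if the array with a $1$ there and zeros elsewhere lies in $L_w$.
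Let $\Lambda\subset\Z^{p+q+r}$ be the lattice of triples of vectors with equal sums. Its
rank is $p+q+r-2$.

\begin{lemma}\label{lem:space}
(1) Every polytope $\FCR_w(\alpha,\mu;\tau)$ lies in $L_w$.

(2) $\dim L_w=pqr-\binom p2-\binom q2-\binom r2$.

(3) Taking marginals maps the integer points of $L_w$ onto $\Lambda$.
\end{lemma}

\begin{proof}
(1) Condition (b) is~\eqref{eq:zeros}. Condition (c) is \cite[Prop.~6.2]{vs}; we recall the
argument. Write $B^{(1)}=(b_{ij})$. By (b), $b_{ij}=0$ for $i+j>p$. By (F2) and (F3),
\[
\sum_{i'>i}b_{i',j}\ge\sum_{i'\ge i}b_{i',j+1},\qquad
\sum_{j'>j}b_{i,j'}\ge\sum_{j'\ge j}b_{i+1,j'}\qquad(i<p-1,\ j<q).
\]
If all antidiagonals after that of $b_{i+1,j}$ are constant, these inequalities reduce to
$b_{i+1,j}\ge b_{i,j+1}$ and $b_{i,j+1}\ge b_{i+1,j}$. Descending induction gives (c).

(2) Condition (a) sets $\binom r2+p-1$ entries to zero. Since $q\le pr$, condition (b) sets
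$\binom q2$ entries to zero. These two sets of entries are disjoint, because (b) does not
concern first columns and, for $m\ge2$, the vector $\rho_m$ has position $r(p-1)+m\ge m$.
Condition (c) imposes $\binom{p-1}2$ independent equations on the remaining entries of
$B^{(1)}$. Finally, $p-1+\binom{p-1}2=\binom p2$.

(3) Let $\xi_i,\eta_j,\zeta_k$ be elements of an abelian group such that
$\sum(\xi_i+\eta_j+\zeta_k)a_{ijk}=0$ for all integer points of $L_w$. The vector $\rho_1$
has position $(r-1)(p-1)+1\ge r$, so its entries $1,\dots,r$ are free. The vector $\rho_r$
has position $pr\ge q$, so its entries $r,\dots,q$ are free. Hence $\eta$ is constant. The
$r$-th entry of every $\rho_m$ is free. Hence $\zeta$ is constant and
$\xi_1+\eta_1+\zeta_1=0$. The array with ones on the $m$-th antidiagonal of $B^{(1)}$ now
gives $\sum_{i=2}^{m+1}(\xi_i-\xi_1)=0$ for $m\in[p-1]$, so $\xi$ is constant too. Taking
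the group to be $\R/\Z$, we see that every character of $\Z^{p+q+r}$ that is trivial on the
image is trivial on $\Lambda$. The image is contained in $\Lambda$, so it equals $\Lambda$.
\end{proof}

By the lemma, the nonempty fibers of the marginal map on $L_w$ have dimension
$\dim L_w-(p+q+r-2)=d$. This proves the following.

\begin{theorem}\label{thm:dim}
Every flagged column-row polytope has dimension at most $d$.
\end{theorem}

\begin{example}
For $p=q=r=3$ the elements of $L_w$ have the form
\[
B^{(1)}=\begin{bmatrix}u&v&0\\v&0&0\end{bmatrix},\quad
B^{(2)}=\begin{bmatrix}\ast&\ast&\ast\\ \ast&\ast&\ast\end{bmatrix},\quad
B^{(3)}=\begin{bmatrix}0&\ast&\ast\\0&\ast&\ast\end{bmatrix},\quad
\begin{bmatrix}\rho_1\\ \rho_2\\ \rho_3\end{bmatrix}
=\begin{bmatrix}\ast&\ast&\ast\\0&\ast&\ast\\0&0&\ast\end{bmatrix}.
\]
There are $18$ parameters and $7$ independent marginals, so $d=11$. The bound
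in~\cite[Thm.~9.7]{vs} is $13$.
\end{example}

The order of growth of Kronecker coefficients is known (see~\cite{bv,ma}). We include a
standard counting argument, to make precise in what sense $d$ is optimal.

\begin{prop}\label{prop:optimal}
Let $C$ be a constant. Suppose that, for each $b\in\cT$ of size $n$, $\kg(b)$ is a signed
sum of at most $C$ numbers $\#P$, with polytopes $P$ of diameter at most $C(n+1)$. Then
polytopes of dimension at least $d$ occur for every large $n$.
\end{prop}

\begin{proof}
Take the terms of degree $n$ in $x$ in~\eqref{eq:omega} and set all variables equal to $1$.
The product gives $\binom{n+pqr-1}{n}\ge(n+1)^{pqr-1}/(pqr-1)!$. The sum has at most
$(n+1)^{p+q+r-3}$ terms. Weyl's dimension formula gives
$s_\la(1^p)\le(n+1)^{\binom p2}$, and likewise for $\mu$ and $\nu$. So some $b$ of size $n$
has $\kg(b)\ge(n+1)^d/(pqr-1)!$. Polytopes of dimension less than $d$ contribute only
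$O(n^{d-1})$.
\end{proof}

\section{Column-row cones and highest weight vectors}\label{sec:cones}

Let $\cS=\CC[X_{ijk}]$ be the symmetric algebra of $\CC^p\otimes\CC^q\otimes\CC^r$. We grade
it by $\Z^{p+q+r}$, the degree of a monomial $X^A$ being the triple of marginals of $A$. Let
$\mathbf G=GL_p\times GL_q$, and let $\mathbf B\supset\mathbf U$ be its upper triangular and
upper unitriangular subgroups. Put $\cR=\cS^{\mathbf U}$. A polynomial lies in $\cR$ when,
as a function of an array, it is unchanged by adding a multiple of a row to a later row,
or of a column to a later column, in all levels at once. The elements of $\cR_b$ are
highest weight vectors, so~\eqref{eq:crcount} gives
\begin{equation}\label{eq:dimR}
\dim\cR_b=\#\CR(b)\qquad\text{for all } b\in\Z^{p+q+r}.
\end{equation}

Let $\Sigma$ be the semigroup of integer points of $\CR(p,q;r)$. Give $X_{ijk}$ the weight
\[
\omega_{ijk}=k(pj+qi)-ij>0,
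\]
and choose a monomial order that refines this weight. The next result is an analogue, for
all highest weight vectors, of the description in~\cite{hk,ka} of the leading monomials of
semi-invariants, which correspond to rectangular $\la$ and $\mu$.

\begin{prop}\label{prop:leading}
The exponents of the leading monomials of the nonzero elements of $\cR$ are exactly the
elements of $\Sigma$. In particular, $\cR$ is finitely generated.
\end{prop}

\begin{proof}
Arrange the variables in a $pr\times q$ matrix, placing row $i$ of level $k$ in row
$h=kp+1-i$. This is the order used in the definition of the cone. We have
$\omega_{ijk}=hj-j+kqi$, and the last two terms depend only on the column and only on the
row, respectively. By the rearrangement inequality, the leading term of each minor is its
main diagonal.

Let $T$ be a semistandard tableau with entries in $[pr]$ and at most $q$ rows. For each
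column $h_1<\dots<h_m$ of $T$ take the minor on the rows $h_1,\dots,h_m$ and the first $m$
columns, and multiply these minors. The product is invariant under the column operations.
The $(h,j)$ entry of its leading exponent is the number of letters $h$ in row $j$ of $T$.
These exponents are distinct, and their rows form ballot sequences because $T$ is
semistandard. By Cauchy's identity, the number of products in each total degree is the
dimension of the space of invariants of the column operations. So they form a basis of that
space, and the leading exponent of any of its elements satisfies the first ballot condition
defining $\CR(p,q;r)$.

The same argument applies with rows and columns exchanged, because
$\omega_{ijk}=h'i-i+kpj$ for $h'=kq+1-j$. So all leading exponents of $\cR$ lie in $\Sigma$.
The space $\cR_b$ has exactly $\dim\cR_b$ leading exponents, and~\eqref{eq:dimR} shows that
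all of $\Sigma$ occurs. Finally, $\Sigma$ is finitely generated by Gordan's lemma, and
elements of $\cR$ whose leading exponents generate $\Sigma$ generate $\cR$.
\end{proof}

\begin{coro}\label{cor:modules}
Let $M$ be a finitely generated graded $\cR$-module. There are faces $F_1,\dots,F_N$ of
$\CR(p,q;r)$ and vectors $c_1,\dots,c_N\in\Z^{p+q+r}$ such that
\[
\dim M_b=\sum_{s=1}^N\#F_s(b-c_s)\qquad\text{for all } b\in\Z^{p+q+r}.
\]
If $\dim M_b=O(1+\|b\|^d)$, then $\dim F_s(b)\le d$ for all $s$ and $b$.
\end{coro}

\begin{proof}
The module $M$ has a finite filtration whose quotients are degree shifts of modules $\cR/I$,
with $I$ a homogeneous ideal. By Proposition~\ref{prop:leading}, the leading monomials of
$I$ span an ideal $I_0$ of the semigroup ring $\CC[\Sigma]$, and $\cR/I$ has the same Hilbert
function as $\CC[\Sigma]/I_0$. The latter is a finitely generated $\Z^{pqr}$-graded module.
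So it has a finite filtration whose quotients are shifts of rings
$\CC[\Sigma]/\mathfrak p$, with $\mathfrak p$ a monomial prime ideal. These are the rings
$\CC[\Sigma\cap F]$ for the faces $F$ of the cone~\cite[\S7.2]{ms}, which proves the formula.
Under the growth hypothesis, $\#\,tF_s(b)=\#F_s(tb)\le\dim M_{tb+c_s}=O(t^d)$, and so
$\dim F_s(b)\le d$.
\end{proof}

\section{Faces of column-row polytopes}\label{sec:faces}

Let $Q$ be the span of the $\binom r2$ variables $X_{1jk}$ with $j<k$, and let $J$ be the
ideal of $\cS$ that they generate. Both are stable under $\mathbf B$.

\begin{lemma}\label{lem:growth}
$\dim\,(\cR/(J\cap\cR))_b=O(1+\|b\|^d)$.
\end{lemma}

\begin{proof}
The ring $\cR/(J\cap\cR)$ consists of $\mathbf U$-invariant functions on the space $W$ of
complex arrays with $a_{1jk}=0$ for $j<k$. This time view an array as a $pr\times q$ matrix
in which row $i$ of level $k$ has index $h=(k-1)p+i$. Let $W_0\subset W$ be defined by the
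vanishing of the $\binom q2$ entries with $j>h$ and of the $\binom p2$ entries $a_{ij1}$ with
$j<i$. These entries are distinct from each other and from those defining $W$. So
$\dim W_0=pqr-\binom p2-\binom q2-\binom r2$.

The matrix with ones at $j=h$ and zeros elsewhere lies in $W$. Hence the leading principal
minors of orders $1,\dots,q$ are nonzero on a dense subset of $W$. Column operations make
such a matrix lower triangular. Row operations then make its first level diagonal and keep
it lower triangular. So an invariant function on $W$ is determined by its restriction to
$W_0$, and it suffices to bound the number of monomials of degree $b$ on $W_0$.

The coordinates of $W_0$ include all $a_{pjr}$, all $a_{ii1}$ and all $a_{ppk}$. If
$\xi_i+\eta_j+\zeta_k=0$ at these positions, then $\eta$, $\xi$ and $\zeta$ are constant.
Thus the marginal map has rank $p+q+r-2$ on $W_0$. The monomials of degree $b$ are
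therefore the integer points of a polytope of dimension at most $d$ and diameter
$O(\|b\|)$.
\end{proof}

Let $\mathfrak u$ be the Lie algebra of $\mathbf U$, and let $M$ be an $\cS$-module with a
compatible rational action of $\mathbf B$. The cohomology $H^i(\mathfrak u,M)$ is computed by
the complex $\bigwedge^\bullet\mathfrak u^*\otimes M$, whose differential is $\cR$-linear and
preserves weights. Let $\cH^i(M)$ be the sum of its weight spaces of \term{dominant} weight,
that is, of weight $(\la,\mu)$ with $\la$ and $\mu$ weakly decreasing. All weights of $\cR$
are dominant, so $\cH^i(M)$ is an $\cR$-module. Short exact sequences give long exact
sequences of these modules.

Kostant's theorem~\cite[Thm.~5.14]{ko} says that, if $E_\kappa$ is the irreducible
$\mathbf G$-module of highest weight $\kappa$, the weights of $H^i(\mathfrak u,E_\kappa)$ are
$\sigma(\kappa+\varrho)-\varrho$. Here $\sigma$ runs over the elements of length $i$ of the
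Weyl group, and $\varrho$ is half the sum of the positive roots. For $i>0$ none of these
weights is dominant.

\begin{lemma}\label{lem:fg}
Each $\cH^i(\cS/J)$ is a finitely generated $\cR$-module.
\end{lemma}

\begin{proof}
We first prove, by induction on $i$, that $\cH^i(\cS\otimes E)$ is finitely generated for
every finite-dimensional $\mathbf B$-module $E$. The ring $\cR$ is noetherian and $E$ has a
filtration with one-dimensional quotients. So we may take $E=\CC_\chi$, of dimension one and
weight $\chi$.

For $i=0$ we get a submodule of $\cR\otimes\CC_\chi$. Let $i>0$. Choose a dominant $\theta$
such that $\chi+\theta$ is dominant. The highest weight line embeds $\CC_\chi$ in
$E'=E_{\chi+\theta}\otimes\CC_{-\theta}$. The part of weight $\kappa$ of
$H^i(\mathfrak u,\cS\otimes E')$ is the part of weight $\kappa+\theta$ of
$H^i(\mathfrak u,\cS\otimes E_{\chi+\theta})$. By Kostant's theorem it vanishes for dominant
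$\kappa$. Hence $\cH^i(\cS\otimes\CC_\chi)$ is a quotient of
$\cH^{i-1}(\cS\otimes(E'/\CC_\chi))$, which completes the induction.

The Koszul complex $\cS\otimes\bigwedge^\bullet Q$ is a finite $\mathbf B$-equivariant
resolution of $\cS/J$. Splitting it into short exact sequences gives the lemma.
\end{proof}

For $w\in S_r$ put $w\cdot\nu=(\nu_{w(k)}-w(k)+k)_{k\in[r]}$.

\begin{theorem}\label{thm:faces}
There are faces $F_1,\dots,F_N$ of $\CR(p,q;r)$, signs $\varepsilon_s$ and integer vectors
$\alpha_s,\beta_s,\gamma_s$, all depending only on $p,q,r$, such that for every
$(\la,\mu,\nu)\in\cT$
\[
\kg(\la,\mu,\nu)=\sum_{s=1}^N\ \sum_{w\in S_r}\varepsilon_s\sgn(w)\,
\#F_s(\la-\alpha_s,\ \mu-\beta_s;\ w\cdot\nu-\gamma_s),
\]
and every polytope in this sum has dimension at most $d$.
\end{theorem}

\begin{proof}
The Hilbert series of $\cS/J$ is $\Omega'=\Omega\prod_{j<k}(1-x_1y_jz_k)$.
Substitute~\eqref{eq:vdmz}, with $u_j=x_1y_j$, in~\eqref{eq:extract}. In the summand of $w$
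rename $z_k$ as $z_{w(k)}$, and then replace $w$ by $w^{-1}$. This gives
\[
\kg(\la,\mu,\nu)=\sum_w\sgn(w)\,[x^\la y^\mu z^{w\cdot\nu}]\ \Delta(x)\Delta(y)\,\Omega' .
\]
The alternating sum of the characters of the spaces $\bigwedge^i\mathfrak u^*$ is
$\Delta(x)\Delta(y)$. Since $(\la,\mu)$ is dominant, taking Euler characteristics yields
\[
\kg(\la,\mu,\nu)=\sum_w\sgn(w)\sum_{i=0}^{\dim\mathfrak u}(-1)^i
\dim\cH^i(\cS/J)_{(\la,\mu,w\cdot\nu)} .
\]
Each graded module $\cH^i(\cS/J)$ is annihilated by $J\cap\cR$. By Lemma~\ref{lem:fg} it is a
quotient of a finite direct sum of shifts of $\cR/(J\cap\cR)$. By Lemma~\ref{lem:growth} its
Hilbert function is $O(1+\|b\|^d)$. Now apply Corollary~\ref{cor:modules}.
\end{proof}

\begin{example}\label{ex:two}
For $r=2$ a single face suffices, namely $F=\{a_{112}=0\}$. The entry $a_{112}$ occurs in no
ballot inequality, so
\[
\#F(b)=\#\CR(b)-\#\CR(b-\deg X_{112})=\dim\,(\cR/X_{112}\cR)_b .
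\]
Since $X_{112}\cR=J\cap\cR$, Lemma~\ref{lem:growth} gives $\dim F(b)\le d$. Moreover
\[
\kg(\la,\mu,\nu)=\#F(\la,\mu;(\nu_1,\nu_2))-\#F(\la,\mu;(\nu_2-1,\nu_1+1)).
\]
Indeed, $\#\CR(\la,\mu;\tau)$ is symmetric in $\tau$, so the two terms shifted by
$\deg X_{112}$ cancel. What remains is $\kg(\la,\mu,\nu)$, by~\eqref{eq:extract}
and~\eqref{eq:crcount}.
\end{example}

The signs in Theorem~\ref{thm:faces} cannot be removed, whatever the dimension of the faces.

\begin{theorem}\label{thm:signs}
There is no finite list of faces $F_s$ of $\CR(p,q;r)$, permutations $w_s\in S_r$ and integer
vectors $\alpha_s,\beta_s,\gamma_s$ such that
\[
\kg(\la,\mu,\nu)=\sum_s\#F_s(\la-\alpha_s,\ \mu-\beta_s;\ w_s\cdot\nu-\gamma_s)
\qquad\text{for all }(\la,\mu,\nu)\in\cT .
\]
\end{theorem}

\begin{proof}
Let $\la=\mu=(8m,4m)$, and let $\tau$ consist of $\sigma$ and $12m-\sigma$, in this order, and
zeros. The arrays of the cone with these marginals are supported on the upper left corners
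of two levels. There they have the form
\[
\begin{bmatrix}\sigma-2u&u\\u&0\end{bmatrix},\qquad
\begin{bmatrix}2u+v+4m-\sigma&4m-u-v\\4m-u-v&v\end{bmatrix},
\]
and the inequalities of the cone become
\begin{equation}\label{eq:pentagon}
u,v\ge0,\qquad u+v\le4m,\qquad\sigma-4m\le2u+v\le\sigma .
\end{equation}

Put $b'=((8,4),(8,4),(7,5))$ and $b''=((8,4),(8,4),(6,6))$. Let $k,t\ge0$ be integers and
$m=k+t$. By~\eqref{eq:extract} and~\eqref{eq:crcount} for two-row partitions,
$\kg(kb'+tb'')$ is the number of integer solutions of~\eqref{eq:pentagon} for $\sigma=6m+k$
minus the number for $\sigma=6m+k+1$. The triangle $u,v\ge0$, $u+v\le4m$ has
$m+\lfloor k/2\rfloor+1$ integer points on the line $2u+v=2m+k$, and $m-\lfloor k/2\rfloor$ on
the line $2u+v=6m+k+1$. Hence
\begin{equation}\label{eq:value}
\kg(kb'+tb'')=2\lfloor k/2\rfloor+1 .
\end{equation}

Suppose that a list exists. Write its terms as $\#F_s(w_sb-c_s)$, where $w_s$ now acts
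linearly, by permuting the coordinates of the third vector of $b$. By~\eqref{eq:value}, some
term $\#F(k\,wb'-c)$ is unbounded in $k$.

We claim that $\dim F(wb')\ge1$. The polyhedron $\{(A,k):k\ge0,\ A\in F(k\,wb'-c)\}$, with $k$
real, is the sum of a polytope and the cone $\{(A,k):k\ge0,\ A\in F(k\,wb')\}$. If $F(wb')$
were empty or a point, this cone would be zero or a ray along which $k$ increases. The
polytopes $F(k\,wb'-c)$ would then have bounded diameter. This proves the claim.

For $m=1$ and real $\sigma\in(4,8)$, the polygon~\eqref{eq:pentagon} is a pentagon with
vertices
\[
(\sigma/2-2,0),\quad(\sigma/2,0),\quad(\sigma-4,8-\sigma),\quad(0,4),\quad(0,\sigma-4).
\]
The polytope $\CR(wb')$ is the pentagon with $\sigma=5$ or $7$, and $\CR(wb'')$ is the one with
$\sigma=6$, in the same two levels. By the claim, $F$ contains an edge of $\CR(wb')$. As
$\sigma$ varies, this edge sweeps out a trapezoid inside the cone, and $F$ contains a relative
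interior point of it. Being a face, $F$ contains the whole trapezoid. So $\dim F(wb'')\ge1$.

Finally, fix $k$ and an integer point $A$ of $F(k\,wb'-c)$. Then $A+F(t\,wb'')$ is contained in
$F(w(kb'+tb'')-c)$. As all terms are nonnegative, $\kg(kb'+tb'')$ is unbounded in $t$. This
contradicts~\eqref{eq:value}.
\end{proof}

\section{Reduction to two polytopes}\label{sec:two}

An \term{affine family} assigns to each $b\in\cT$ a polytope
\[
P(b)=\{a:\varphi_1(a,b)\ge0,\dots,\varphi_k(a,b)\ge0\},
\]
where the $\varphi_i$ are fixed affine functions with integer coefficients. Each summand of
Theorem~\ref{thm:formula} comes from an affine family. Before merging these families we must
get rid of the inequalities that involve $b$ alone.

\begin{lemma}\label{lem:vertical}
Let $r\ge3$, $\ell\in[p]$ and $w\in S_r$. There is an affine family $P$ in $\R^d$, all of whose
inequalities depend on $a$, such that $\#P(b)=\#\FCR_w(\la^{[\ell]},\mu;\nu^w)$ for all
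$b=(\la,\mu,\nu)\in\cT$. The points of $P(b)$ have norm $O(n+1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:space}, the lattice of integer points of $L_w$ splits as
$\Z^d\oplus\Lambda$, the second projection being the marginal map. This turns our polytopes
into an affine family in $\R^d$. The bound on the norm holds because all entries of the arrays
lie between $0$ and $n$.

Let $\varphi\ge0$ be a nonnegativity or ballot inequality that does not depend on $a$. Then
$\varphi=\sum(\xi_i+\eta_j+\zeta_k)a_{ijk}$ on $L_w$, for some real $\xi,\eta,\zeta$. We show
that the inequality holds for all $b\in\cT$, so that it can be discarded. Denote the marginals
by $(\alpha,\mu,\tau)$.

Suppose first that $\varphi$ involves no entry of $\rho_1,\dots,\rho_r$. As in the proof of
Lemma~\ref{lem:space}(3), $\eta$ and $\zeta$ are constant and $\xi_1+\eta_1+\zeta_1=0$. So
$\varphi$ is a linear function of $(\alpha_2,\dots,\alpha_p)$.

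Otherwise $\varphi$ is an entry of some $\rho_m$, or it comes from an
inequality~\eqref{eq:ballot} of (F2) with $h>(r-1)(p-1)$. Put $\varphi'=\varphi$ in the first
case, and
\[
\varphi'=\varphi-(\mu_j-\mu_{j+1})=\sum_{h'>h}v_{h',j+1}-\sum_{h'\ge h}v_{h',j}
\]
in the second, and let $\xi,\eta,\zeta$ now refer to $\varphi'$. The form $\varphi'$ involves no
entry of $B^{(1)},\dots,B^{(r-1)}$, and no two entries of a row have the same nonzero
coefficient in it. The entry $a_{211}$ and the first $p$ columns of $B^{(2)},\dots,B^{(r-1)}$
are free. Since $r\ge3$, after adding constants with sum zero to $\xi,\eta,\zeta$ we have
\[
\xi_2=\dots=\xi_p=0,\qquad\eta_1=\dots=\eta_p=0,\qquad\zeta_1=\dots=\zeta_{r-1}=0 .
\]
The free entries $a_{22r}$ and $a_{23r}$ both have coefficient $\zeta_r$, so $\zeta_r=0$. The
first two entries of $\rho_1$ both have coefficient $\xi_1$, so $\xi_1=0$. Thus $\varphi$ is a
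linear function of $\mu$.

For $m\in[q]$, consider the array in which the nonzero vectors of (F2) are the unit vectors
$e_1,\dots,e_m$, in this order, placed as follows. The blocks
$B^{(1)},\dots,B^{(r-1)},\rho_1,B^{(r)},\rho_2,\dots$ are filled one after another, and the top
rows are used in a block that is only partly filled. This array satisfies (F1)--(F3). It has
$\mu=(1^m)$, and also $(\alpha_2,\dots,\alpha_p)=(1^m)$ if $m<p$. So in both cases $\varphi$ is
nonnegative on all one-column partitions, and hence on all partitions. For $b\in\cT$, both
$\mu$ and the last $p-1$ entries of $\la^{[\ell]}$ are partitions.
\end{proof}

\begin{theorem}\label{thm:two}
There are two affine families $P^+$ and $P^-$ of polytopes of dimension at most $d$ such that
$\kg(b)=\#P^+(b)-\#P^-(b)$ for all $b\in\cT$.
\end{theorem}

\begin{proof}
For $r=2$ this is Example~\ref{ex:two}. Let $r\ge3$; then $d\ge11$. By
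Theorem~\ref{thm:formula}, $\kg(b)$ is a signed sum of the counts of finitely many families as in
Lemma~\ref{lem:vertical}. We turn them into caps and attach the caps to a common polytope.

Choose a primitive vector in $\Z^d$ on which the linear part in $a$ of every inequality is
nonzero, and make it the last vector of a basis of $\Z^d$. In the new coordinates
$a=(u,t)\in\R^{d-1}\times\R$, each inequality is an upper or a lower bound for $t$. Let
$m=3C(n+1)$, with $C$ a large integer. This is an affine function of $b$. After translating $t$
by $m/3$, all our polytopes lie in the pyramid $0<t\le m-\|u\|$.

At integer points, the indicator function of a lower bound $\varphi\ge0$ is $1$ minus that of the
upper bound $\varphi\le-1$. Make this substitution for all lower bounds of our families, expand,
and multiply by the indicator function of the pyramid. We obtain
\[
\kg(b)=\sum_{s=1}^N\varepsilon_s\,\#D_s,\qquad D_s=\{(u,t):0<t\le f_s(u,b)\},
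\]
where $\varepsilon_s=\pm1$, each $f_s$ is a minimum of finitely many rational affine functions,
and $f_s\le m-\|u\|$. Since $\|b\|\le m$, there is an integer $K\ge0$, independent of $b$, such
that $f_s(u,b)\ge-Km$ for all $s$ whenever $\|u\|\le3Nm$. Put
\[
\psi_s(u)=(K+1)(3s^2m-2su_1),\qquad f'_s(u)=f_s(u-3sm\,e_1,\ b),
\]
and $D'_s=\{(u,t):\psi_s(u)<t\le\psi_s(u)+f'_s(u)\}$. This set is the image of $D_s$ under an
integral translation and an integral shear, so $\#D'_s=\#D_s$.

Let $(u,t)\in D'_s$ and $s'\ne s$. Then $\|u-3sm\,e_1\|<m$. It follows that $f'_{s'}(u)\ge-Km$
and
\[
\psi_{s'}(u)-\psi_s(u)=(K+1)(s'-s)\bigl(3m(s'-s)-2(u_1-3sm)\bigr)\ge(K+1)m .
\]
Therefore
\begin{equation}\label{eq:apart}
t\le\psi_s(u)+m\le\psi_{s'}(u)+\min\{0,f'_{s'}(u)\}.
\end{equation}

Choose an integer $C'$, independent of $b$, such that all the sets $D'_s$ lie in the cube
$\|(u,t)\|\le C'm$. For $I\subseteq[N]$ let $P_I(b)$ be the subset of this cube given by
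\[
t\le\psi_s(u)+f'_s(u)\quad\text{for all } s,\qquad t\le\psi_s(u)\quad\text{for } s\notin I .
\]
After clearing denominators this is an affine family in $\R^d$. A point of $P_I(b)$ outside
$P_\varnothing(b)$ lies in $D'_s$ for some $s\in I$. By~\eqref{eq:apart}, the sets $D'_s$,
$s\in I$, are pairwise disjoint and contained in $P_I(b)$, and they do not meet
$P_\varnothing(b)$. So $\#P_I(b)=\#P_\varnothing(b)+\sum_{s\in I}\#D_s$. It remains to take
$P^\pm=P_I$ with $I=\{s:\varepsilon_s=\pm1\}$.
\end{proof}

\begin{remark}
It is known that for $q\ge3$ a single family with homogeneous linear inequalities cannot count
$\kg$. By~\cite{bor09}, $\kg(t(6,6),t(6,4,2),t(7,5))=(t-1)/2$ for odd $t$. By Ehrhart
reciprocity, the polytope for $t=1$ would have a relative interior integer point, although it
has no integer point at all. See~\cite{km} for more obstructions of this kind. We do not know
whether a single inhomogeneous affine family of dimension $d$ always exists.
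\end{remark}

\section{Proofs of lemmas in Section~\ref{sec:ballot}}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $C(\beta)$ be the semistandard tableau of shape and content $\beta$. Let $(P,Q)$ correspond to
a nonnegative integer matrix $M$ under the RSK correspondence, and let $\mathbf v$ be the bottom
line of the two-line array of $M$. Read backwards, $\mathbf v$ runs through the rows of $M$ from
bottom to top, and through each row from the largest letter to the smallest. So $\rows(M)$ is
$\beta$-ballot exactly when $\mathbf v$, followed by the row word of $C(\beta)$, is a reverse
lattice word.

The word $\mathbf v$ is Knuth equivalent to the row word of $P$. By~\cite[\S5.2]{fu}, the
condition therefore says that $P\cdot C(\beta)=C(\mu)$, where $\mu=\beta+\mathsf c(M)$. The number
of tableaux $P$ of shape $\gamma$ with this property is the Littlewood-Richardson coefficient
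$c^\mu_{\gamma\beta}$ \cite[\S\S5.1, 5.2]{fu}. Transposing $M$ exchanges $P$ and $Q$. So $\cols(M)$
is $\alpha$-ballot exactly when $Q\cdot C(\alpha)=C(\la)$, where $\la=\alpha+\mathsf r(M)$.

Hence the number of admissible matrices that lead to a given pair $(\la,\mu)$ is
$\sum_\gamma c^\la_{\gamma\alpha}c^\mu_{\gamma\beta}$. By Cauchy's identity
$\prod(1-ux_iy_j)^{-1}=\sum_\gamma u^{|\gamma|}s_\gamma(x)s_\gamma(y)$, this is also the
coefficient of $u^{|\la|-|\alpha|}s_\la(x)s_\mu(y)$ on the left-hand side.
\end{proof}

\begin{proof}[Proof of Main Lemma~\ref{lem:main}]
Put $\bar y=(y_c,\dots,y_q)$ and $\bar\mu=(\mu_c,\dots,\mu_q)$. Then $\Delta(y)=\Delta(\bar y)D$,
where $D=\prod_{i<c}\prod_{j>i}(1-y_j/y_i)$ is polynomial and symmetric in $\bar y$. Let $\bar f$
be the coefficient of $y_1^{\mu_1}\cdots y_{c-1}^{\mu_{c-1}}$ in $Df$. It is a power series,
symmetric in $x$ and in $\bar y$, and so
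\[
\bar f=\sum_{\alpha,\bar\beta}\langle f\rangle_{\alpha,\beta}\ s_\alpha(x)\,s_{\bar\beta}(\bar y),
\qquad\beta=(\mu_1,\dots,\mu_{c-1},\bar\beta),
\]
where $\alpha$ and $\bar\beta$ run over partitions. The left-hand side of (1) is the coefficient of
$s_\la(x)s_{\bar\mu}(\bar y)$ in $\bar f\prod_i\prod_{j\ge c}(1-ux_iy_j)^{-1}$. By
Lemma~\ref{lem:step} it equals $\sum u^{|\bar M|}\langle f\rangle_{\alpha,\beta}$, summed over
$\alpha$, $\bar\beta$ and the $(\alpha,\bar\beta)$-admissible matrices $\bar M$ with
$\alpha+\mathsf r(\bar M)=\la$ and $\bar\beta+\mathsf c(\bar M)=\bar\mu$.

Let $M$ be $\bar M$ with $c-1$ zero columns added on the left. The vector $\beta$ is a partition,
because $\beta_c\le\mu_c$. The zero columns do not affect the ballot condition on $\cols(M)$. The
new inequalities~\eqref{eq:ballot} for $\rows(M)$ are those with $j<c$. They hold automatically,
since their left-hand side is $\mu_j$ and their right-hand side is at most $\mu_{j+1}$. So
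$\bar M\mapsto M$ is a bijection onto the index set in (1). Part (2) is proved in the same way,
with Pieri's rule in place of Lemma~\ref{lem:step}.
\end{proof}

\end{document}
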